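\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed,booktabs,cite}
\usepackage[titletoc,title]{appendix}
\usepackage{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\allowdisplaybreaks
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\title{\bf Order-One Deviations in Dimuon Higgs Decay\\ in an Extended Scotogenic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ratio $R_{\mu\mu}=\text{Br}(h\to\mu^+\mu^-)/\text{Br}(h\to\mu^+\mu^-)_{\rm SM}$ in the Scotogenic model with an extra charged singlet scalar. An earlier scan, which did not impose the muon $g-2$, found $|R_{\mu\mu}-1|\lesssim0.5$ and a strong preference for $R_{\mu\mu}<1$. We show analytically that the same field content gives every value $0\le R_{\mu\mu}\le3$ with Yukawa couplings below $2.1$. With couplings below $3.2$ it gives $0\le R_{\mu\mu}\le5.5$, as well as every complex Higgs-muon coupling allowed by the latest ATLAS measurement. These solutions agree with the muon $g-2$, $\mu\to e\gamma$, $h\to\gamma\gamma$, the oblique parameters and neutrino data, and their tree-level vacuum is absolutely stable. They rely on a singlet fermion pair much heavier than the scalars. We give the one-loop correlation between the Higgs coupling and the muon dipole in closed form, and compute the two-loop dipole that survives in this regime.
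\end{abstract}

\section{Introduction}
\label{sec:intro}

The origin of lepton masses is being tested from two sides. Neutrino oscillations call for physics beyond the Standard Model (SM), and the LHC has begun to measure how the Higgs boson couples to the muon. With the full Run~2 and Run~3 data, ATLAS finds a signal strength of $1.45^{+0.37}_{-0.35}$ for $h\to\mu^+\mu^-$~\cite{ATLAS}. This agrees with the SM, but leaves room for a rate twice as large.

Low-energy data make that room hard to use. An interaction that changes the muon Yukawa coupling flips the muon chirality, so it tends to induce dipole moments too. The muon anomalous magnetic moment now agrees with its SM prediction~\cite{g2,WP}, and the flavor-changing dipole is tightly bounded by $\mu\to e\gamma$~\cite{MEG}.

The Scotogenic model~\cite{Tao,Ma} generates neutrino masses through loops of particles that are odd under a $\mathbb{Z}_2$ parity. Escribano, Mart\'in Lozano, Norero and Vicente~\cite{EMNV} studied $h\to\mu^+\mu^-$ in its extension by a charged singlet, the Complex ScotoSinglet Model. Their scan gave deviations $|R_{\mu\mu}-1|\lesssim0.5$, mostly negative and largest for small scalar mixing. It did not include the muon $g-2$ as a constraint.

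The loop responsible for the effect is known from models of radiative lepton masses~\cite{FM,TT,BCV}. Crivellin and Hoferichter matched it onto dimension-six operators and found effects in $h\to\mu^+\mu^-$ below the present sensitivity~\cite{CH}. Dermisek \textit{et al.} expressed its correlation with the dipole moments through a single coefficient~\cite{DHMY}; see Ref.~\cite{review} for a review. Two studies of the electron Yukawa coupling are closest to the mechanism used here. Allwicher \textit{et al.} stressed that an extra Higgs doublet, or a scalar four-fermion operator, feeds the dipole only at two loops~\cite{Allwicher}. Born, Pesut and Valenti considered the tree-level exchange of a scalar and a vector-like lepton, following Ref.~\cite{EGS}. They noted that a heavy lepton removes the one-loop dipole at fixed Higgs coupling, while a two-loop term remains~\cite{BPV}. The $\mathbb{Z}_2$ parity forbids such tree-level contributions.

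Here we show that a similar hierarchy works inside the Scotogenic loop, and that it allows far larger deviations than those of Ref.~\cite{EMNV} under stronger constraints. We obtain three results. The first is a closed form for the one-loop correlation between $h\to\mu^+\mu^-$ and $g-2$, valid for any mixing and quartic couplings, together with a bound that follows from it. The second is the two-loop dipole at leading order in the inverse fermion mass. The third and main result is an explicit family of parameter points that covers the whole experimentally allowed range of the Higgs-muon coupling. All numbers follow from the formulas displayed, and no scan is used.

Section~\ref{sec:model} defines the model and a suitable flavor structure. Section~\ref{sec:obs} gives the observables and Section~\ref{sec:constraints} the constraints. The solutions are built in Section~\ref{sec:analysis}, which also discusses their accuracy, and Section~\ref{sec:conclusions} concludes. Two Appendices contain the loop calculations.

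\section{The Complex ScotoSinglet Model}
\label{sec:model}

We use the field content analyzed in Ref.~\cite{EMNV}. The $\mathbb{Z}_2$-odd fields are three singlet fermions $N_k$, a scalar doublet $\eta$ with hypercharge $1/2$, and a scalar singlet $\phi\equiv\phi^-$ with hypercharge $-1$. With $\tilde\eta=i\sigma_2\eta^*$, their couplings to the charged lepton mass eigenstates $i=e,\mu,\tau$ are
\begin{equation}
-\mathcal L\supset y_{ik}\,\overline{\ell_{iL}}\,\tilde\eta\,N_{kR}
+\kappa_{ki}\,\overline{N^c_{kR}}\,e_{iR}\,\phi^*
+\tfrac12M_k\,\overline{N^c_{kR}}\,N_{kR}+\text{h.c.}
\label{eq:yukawa}
\end{equation}

\subsection{Scalar sector}

The potential is
\begin{align}
V={}&\tfrac12\lambda_1\bigl(H^\dagger H-\tfrac12v^2\bigr)^2+m_\eta^2\,\eta^\dagger\eta+m_\phi^2|\phi|^2
+\lambda_3(H^\dagger H)(\eta^\dagger\eta)+\lambda_4|H^\dagger\eta|^2\nonumber\\
&+\lambda_{H\phi}(H^\dagger H)|\phi|^2
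+\bigl[\tfrac12\lambda_5(H^\dagger\eta)^2+\mu\,\eta^\dagger\tilde H\phi^*+\text{h.c.}\bigr]\nonumber\\
&+\tfrac12\lambda_2(\eta^\dagger\eta)^2+\lambda_\phi|\phi|^4+\lambda_{\eta\phi}(\eta^\dagger\eta)|\phi|^2 .
\label{eq:V}
\end{align}
In a background $H=(0,\varphi/\sqrt2)^T$, the charged fields $(\phi^-,\eta^-)$ and the neutral fields $\eta_{R,I}$ have squared masses
\begin{equation}
\mathcal M^2=\begin{pmatrix}m_\phi^2+\frac12\lambda_{H\phi}\varphi^2&\mu\varphi/\sqrt2\\[2pt]
\mu\varphi/\sqrt2&m_\eta^2+\frac12\lambda_3\varphi^2\end{pmatrix},\qquad
m_{R,I}^2=m_\eta^2+\tfrac12(\lambda_3+\lambda_4\pm\lambda_5)\varphi^2 .
\label{eq:masses}
\end{equation}
At $\varphi=v$ we write $\phi^-=R_{1\alpha}S^-_\alpha$ and $\eta^-=R_{2\alpha}S^-_\alpha$, where $R$ is orthogonal and the eigenstates $S_\alpha$ have masses $m_1\le m_2$. We also set $m_0^2:=(m_R^2+m_I^2)/2$. The Higgs boson couples through $-\mathcal L\supset\xi_{\alpha\beta}\,hS^+_\alpha S^-_\beta$, with
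\begin{equation}
\xi:=R^T\,\frac{\partial\mathcal M^2}{\partial\varphi}\,R\,\Big|_{\varphi=v},\qquad
\xi_{\alpha\alpha}=\frac{\partial m_\alpha^2}{\partial\varphi}\Big|_{\varphi=v}.
\label{eq:xi}
\end{equation}

\subsection{Neutrino mass generation}
\label{sec:nu}

The one-loop neutrino mass matrix is~\cite{Ma,MP}\footnote{We use the normalization of Ref.~\cite{MP}. That of Ref.~\cite{EMNV} is twice as large, which would only reduce the small couplings $b_i$ and $c_i$ below.}
\begin{equation}
(m_\nu)_{ij}=\sum_ky_{ik}y_{jk}\Lambda_k,\quad
\Lambda_k=\frac{M_k}{32\pi^2}\Bigl[\cF\Bigl(\frac{m_R^2}{M_k^2}\Bigr)-\cF\Bigl(\frac{m_I^2}{M_k^2}\Bigr)\Bigr],\quad
\cF(r):=\frac{r\ln r}{r-1}.
\label{eq:mnu}
\end{equation}
We need large muon couplings that induce neither large neutrino masses nor lepton flavor violation (LFV). As in low-scale seesaw models~\cite{Shap,KS}, an approximate lepton number provides them. Take $M_1=M_2\equiv M$ and
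\begin{equation}
y=\frac1{\sqrt2}\begin{pmatrix}b_e&-ib_e&\sqrt2\,c_e\\ y_0+b_\mu&i(y_0-b_\mu)&0\\ b_\tau&-ib_\tau&\sqrt2\,c_\tau\end{pmatrix},\qquad
\kappa=\frac{\kappa_0}{\sqrt2}\begin{pmatrix}0&1&0\\0&-i&0\\0&0&0\end{pmatrix}.
\label{eq:texture}
\end{equation}
For $b_i=c_i=0$ the three lepton numbers are conserved, with $(N_1\pm iN_2)/\sqrt2$ carrying $L_\mu=\pm1$ and forming a Dirac fermion. The degeneracy $M_1=M_2$ and the smallness of $b_i$ and $c_i$ are therefore protected by symmetry. Equation~\eqref{eq:mnu} becomes
\begin{equation}
m_\nu=\begin{pmatrix}\Lambda_3c_e^2&\Lambda_1y_0b_e&\Lambda_3c_ec_\tau\\
\Lambda_1y_0b_e&2\Lambda_1y_0b_\mu&\Lambda_1y_0b_\tau\\
\Lambda_3c_ec_\tau&\Lambda_1y_0b_\tau&\Lambda_3c_\tau^2\end{pmatrix}.
\label{eq:mnutexture}
\end{equation}
For any $y_0\neq0$, this can be solved for $b_i$ and $c_i$ if and only if $(m_\nu)_{ee}(m_\nu)_{\tau\tau}=(m_\nu)_{e\tau}^2$. Matrices with one vanishing minor were studied in Ref.~\cite{LC}. In terms of the leptonic mixing matrix $U$, the condition reads
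\begin{equation}
(m_\nu^{-1})_{\mu\mu}=\sum_j\frac{U_{\mu j}^2}{m_{\nu_j}}=0 .
\label{eq:minor}
\end{equation}
The two Majorana phases can be chosen to satisfy it whenever the moduli of the three terms form a triangle.

To be definite, take $\sin^2\theta_{12}=0.318$, $\sin^2\theta_{23}=0.574$, $\sin^2\theta_{13}=0.022$, $\delta_{\rm CP}=\pi$, $\Delta m^2_{21}=7.5\times10^{-5}\,\text{eV}^2$ and $\Delta m^2_{31}=2.55\times10^{-3}\,\text{eV}^2$, all within $1\sigma$ of the fit~\cite{deSalas} used in Ref.~\cite{EMNV}. Then $|U_{\mu j}|^2=(0.0758,\,0.3629,\,0.5614)$. For $m_{\nu_1}=2$~meV the three moduli are $(37.9,\,40.8,\,11.1)\,\text{eV}^{-1}$, and they do form a triangle. We use this solution from now on. It has
\begin{equation}
\sum_jm_{\nu_j}=0.061\ \text{eV},\qquad m_{\beta\beta}<0.006\ \text{eV},\qquad|(m_\nu)_{ij}|\le m_{\nu_3}<0.051\ \text{eV}.
\label{eq:nuvalues}
\end{equation}

\section{Observables of Interest}
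\label{sec:obs}

Throughout, $m_\mu^2$ is neglected against the other squared masses. The one-loop denominators are
\begin{equation}
D_{k\alpha}:=xm_\alpha^2+(1-x)M_k^2,\qquad
D_{k\alpha\beta}:=x_1m_\alpha^2+x_2m_\beta^2+(1-x_1-x_2)M_k^2-x_1x_2m_h^2 .
\end{equation}
Integrals over $x$ run over $[0,1]$, and $\int d^2x$ covers $x_{1,2}\ge0$ with $x_1+x_2\le1$.

\subsection{Dimuon Higgs decay}

We write the on-shell coupling as $-(m_\mu/v)(1+\delta)\,h\,\overline{\mu_L}\mu_R+\text{h.c.}$, where the physical mass $m_\mu$ is real and positive. The renormalization of the Higgs field cancels in the branching ratio. Neglecting the remaining small changes in the total width,
\begin{equation}
R_{\mu\mu}=|1+\delta|^2 .
\end{equation}
Appendix~\ref{app:one} gives $\delta=\delta_{\rm flip}+\delta_{\rm cons}$, split according to whether the loop flips or conserves chirality:
\begin{subequations}\label{eq:delta}
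\begin{align}
\delta_{\rm flip}&=\sum_k\frac{y_{\mu k}\kappa_{k\mu}M_k}{16\pi^2m_\mu}
\Biggl[\sum_\alpha R_{2\alpha}R_{1\alpha}\int dx\,\ln D_{k\alpha}
-v\sum_{\alpha,\beta}R_{2\alpha}\xi_{\alpha\beta}R_{1\beta}\int\frac{d^2x}{D_{k\alpha\beta}}\Biggr],\label{eq:dflip}\\
\delta_{\rm cons}&=\frac{v}{32\pi^2}\sum_{k,\alpha,\beta}\xi_{\alpha\beta}
\bigl(|y_{\mu k}|^2R_{2\alpha}R_{2\beta}+|\kappa_{k\mu}|^2R_{1\alpha}R_{1\beta}\bigr)\int d^2x\,\frac{x_1+x_2}{D_{k\alpha\beta}} .\label{eq:dcons}
\end{align}
\end{subequations}
The first term of Eq.~\eqref{eq:dflip} accounts for the loop contribution to the muon mass. Since $m_\mu\delta_{\rm flip}$ is independent of the tree-level muon Yukawa coupling, $|\delta|\sim1$ does not signal a breakdown of perturbation theory.

\subsection{Anomalous magnetic moment of the muon}
\label{sec:dipole}

We define a complex dipole coefficient $\cA$ by
\begin{equation}
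\mathcal L\supset\frac{e\,\cA}{4m_\mu}\,\overline{\mu_L}\sigma^{\rho\nu}\mu_RF_{\rho\nu}+\text{h.c.},\qquad
\Delta a_\mu=\text{Re}\,\cA,\qquad|d_\mu|=\frac{e}{2m_\mu}|\text{Im}\,\cA| .
\label{eq:Adef}
\end{equation}
The standard one-loop result for a neutral fermion and charged scalars~\cite{CHS} is the sum of
\begin{subequations}\label{eq:A1}
\begin{align}
\cA_{\rm flip}&=\frac{m_\mu}{8\pi^2}\sum_{k,\alpha}y_{\mu k}\kappa_{k\mu}M_k\,R_{2\alpha}R_{1\alpha}\int dx\,\frac{x(1-x)}{D_{k\alpha}},\label{eq:Aflip}\\
\cA_{\rm cons}&=-\frac{m_\mu^2}{16\pi^2}\sum_{k,\alpha}\bigl(|y_{\mu k}|^2R_{2\alpha}^2+|\kappa_{k\mu}|^2R_{1\alpha}^2\bigr)\int dx\,\frac{x^2(1-x)}{D_{k\alpha}} .\label{eq:Acons}
\end{align}
\end{subequations}

One loop is not enough when $M\gg m_2$. Integrating out $N_{1,2}$ gives
\begin{equation}
\mathcal L_5=\frac{y_0\kappa_0}{M}\,\bigl(\overline{\ell_{\mu L}}\,\tilde\eta\bigr)\mu_R\,\phi^*+\text{h.c.}
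\label{eq:L5}
\end{equation}
Closing the scalar lines generates $\delta$ at order $1/M$. However, a scalar operator has no matrix element between the vacuum and a real photon. At order $1/M$, all dipole diagrams in which nothing else touches the lepton line therefore sum to zero, to all orders in the scalar couplings. This is why $\cA_{\rm flip}$ starts at order $1/M^3$.

A term of order $1/M$ first arises from two-loop diagrams of the Barr--Zee type~\cite{BZ}, in which a gauge boson joins the scalar loop to the lepton line. For $m_R\simeq m_I\simeq m_0$, Appendix~\ref{app:two} gives
\begin{align}
\cA_2=\frac{m_\mu y_0\kappa_0}{128\pi^4M}\Biggl\{&\sum_\alpha R_{2\alpha}R_{1\alpha}\Bigl[2e^2I_\gamma(m_\alpha,m_\alpha)+\frac{g^2}2I_W(m_\alpha,m_0)\Bigr]\nonumber\\
&+\frac{g^2}{c_W^2}\Bigl(2s_W^2-\frac12\Bigr)\sum_{\alpha,\beta}R_{2\alpha}T_{\alpha\beta}R_{1\beta}\,I_Z(m_\alpha,m_\beta)\Biggr\},
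\label{eq:A2}
\end{align}
where $T_{\alpha\beta}:=s_W^2\delta_{\alpha\beta}-\frac12R_{2\alpha}R_{2\beta}$ and
\begin{equation}
I_V(m_a,m_b):=\int_0^\infty\frac{Q^2\,dQ^2}{Q^2+m_V^2}\int dx\,\frac{\omega_V\,x(1-x)}{xm_a^2+(1-x)m_b^2+x(1-x)Q^2},
\label{eq:IV}
\end{equation}
with $\omega_\gamma=\omega_Z=1$ and $\omega_W=x$. The sums are taken under the integral, which then converges because $R$ is orthogonal. For $M\gg m_2$ we use $\cA=\cA_{\rm flip}+\cA_{\rm cons}+\cA_2$.

\subsection{Lepton flavor violating processes}
\label{sec:lfv}

The $\mu\to e\gamma$ dipole $\cA_{e\mu}$ follows from Eq.~\eqref{eq:A1} by changing one flavor index. The texture \eqref{eq:texture} has $\kappa_{ke}=0$ and
\begin{equation}
\sum_{k=1}^2y_{\mu k}\kappa_{k\mu}=y_0\kappa_0,\qquad
\sum_{k=1}^2y_{ek}\kappa_{k\mu}=0,\qquad
\sum_{k=1}^2y_{ek}y^*_{\mu k}=b_eb_\mu^*,
\end{equation}
while $N_3$ does not couple to the muon. The chirality-flipping loop thus cancels exactly. Using $D_{k\alpha}\ge(1-x)M^2$ in the remaining term, at one loop
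\begin{equation}
\text{Br}(\mu\to e\gamma)=\frac{\alpha m_\mu}{16\Gamma_\mu}|\cA_{e\mu}|^2,\qquad
|\cA_{e\mu}|\le\frac{m_\mu^2\,|b_eb_\mu|}{48\pi^2M^2}.
\label{eq:meg}
\end{equation}
Symmetry extends this suppression to all loop orders and to $\mu\to3e$, $\mu$--$e$ conversion and $\tau\to\mu$ transitions. Only the $b_i$ violate $L_\mu$. Each $b_i$ changes total lepton number by two units and each $c_i$ by one. Every such amplitude therefore contains two factors of $b$, or one of $b$ and two of $c$. Transitions $\tau\to e$ also need at least two of the small couplings.

\subsection{Diphoton Higgs decay}

With $z_\alpha:=m_h^2/4m_\alpha^2<1$, the charged scalars give~\cite{CLW}
\begin{equation}
R_{\gamma\gamma}=\Biggl|1+\frac1{A_{\rm SM}}\sum_\alpha\frac{v\,\xi_{\alpha\alpha}}{2m_\alpha^2}A_0(z_\alpha)\Biggr|^2,\qquad
A_0(z)=\frac{\arcsin^2\!\sqrt z-z}{z^2}=\frac13+\frac{8z}{45}+\dots,
\label{eq:Rgg}
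\end{equation}
where $A_{\rm SM}\simeq-6.5$ is the sum of the $W$ and top loops.

\section{Experimental Constraints}
\label{sec:constraints}

We keep all the constraints of Ref.~\cite{EMNV}, except that $R_{\mu\mu}$ is treated as the output. We add the muon dipole moments, electroweak precision data and absolute stability of the vacuum.

\subsection{Perturbativity and stability of the vacuum}

As in Ref.~\cite{EMNV}, we require $|\lambda_i|<4\pi$, $|y_{ik}|^2<4\pi$ and $|\mu|<1.5$~TeV. That work allowed $|\kappa_{ki}|$ up to $4\pi$, whereas we impose the stronger condition $|y_0|^2,|\kappa_0|^2<4\pi$. Because the trilinear term can create charge-breaking minima, we ask that the electroweak vacuum be the global minimum of Eq.~\eqref{eq:V}. The lightest odd particle must be neutral.

\subsection{Neutrino masses}

The bounds used in Ref.~\cite{EMNV} are $\sum_jm_{\nu_j}<0.115$~eV, $m_{\beta\beta}<0.165$~eV and, from beta decay, $m^{\rm eff}_{\nu_e}<0.8$~eV. Equation~\eqref{eq:nuvalues} satisfies all three.

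\subsection{Muon observables}

The difference between the measured and predicted anomalous moments is $38(63)\times10^{-11}$~\cite{g2,WP}. We impose its $2\sigma$ range,
\begin{equation}
-8.8\times10^{-10}\le\Delta a_\mu\le16.4\times10^{-10},
\label{eq:amu}
\end{equation}
together with $|d_\mu|<1.1\times10^{-19}\,e\,$cm~\cite{EDM} and $\text{Br}(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{MEG}.

\subsection{Higgs and electroweak data}

Following Ref.~\cite{EMNV}, we require $0.99\le R_{\gamma\gamma}\le1.17$, charged scalars above $80$~GeV, no new $W$ or $Z$ decay channels, and $\text{Br}(h\to\text{inv})<0.107$. The oblique parameters $S$ and $T$ are compatible with zero, with uncertainties of about $0.07$ and $0.06$~\cite{PDG}. For comparison with our results, doubling the errors of Ref.~\cite{ATLAS} gives the approximate $2\sigma$ window
\begin{equation}
0.75\le R_{\mu\mu}\le2.19 .
\label{eq:window}
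\end{equation}

\section{Analysis of the Parameter Space}
\label{sec:analysis}

Our inputs are $v=246.22$~GeV, $m_h=125.2$~GeV, $m_\mu=0.105658$~GeV, $e^2=4\pi/128$, $g^2=0.427$ and $s_W^2=0.231$.

\subsection{Impact of the muon \texorpdfstring{$g-2$}{g-2}}
\label{sec:impact}

We first locate the region in which large deviations are possible. Consider the chirality-flipping terms for a common fermion mass $M$, in the limit $m_h^2\ll4m_1^2$. Any smooth function $f$ of the $2\times2$ matrix $\mathcal M^2$ obeys
\begin{equation}
\sum_\alpha R_{2\alpha}R_{1\alpha}f(m_\alpha^2)=\frac{\mu\varphi}{\sqrt2}\int_0^1dt\,f'(m_t^2),\qquad m_t^2:=(1-t)m_1^2+tm_2^2 .
\label{eq:divided}
\end{equation}
With $D_t:=xm_t^2+(1-x)M^2$, the loop-induced muon mass of Eq.~\eqref{eq:sigma} becomes
\begin{equation}
\sigma(\varphi)=-\frac{y_0\kappa_0M}{16\pi^2}\,\frac{\mu\varphi}{\sqrt2}\int dx\,dt\,\frac{x}{D_t}.
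\end{equation}
For $m_h\to0$ the vertex is the derivative of the self-energy, so $m_\mu\delta_{\rm flip}=v\sigma'(v)-\sigma(v)$. The explicit factor of $\varphi$ drops out of this combination. Using Eq.~\eqref{eq:xi}, and applying Eq.~\eqref{eq:divided} to Eq.~\eqref{eq:Aflip} as well, we find
\begin{equation}
\begin{pmatrix}\delta_{\rm flip}\\ \cA_{\rm flip}\end{pmatrix}
=\frac{y_0\kappa_0M}{16\pi^2m_\mu}\,\frac{\mu v}{\sqrt2}\int dx\,dt\,\frac{x^2}{D_t^2}
\begin{pmatrix}v\,\xi_t\\-2m_\mu^2(1-x)\end{pmatrix},\qquad\xi_t:=(1-t)\xi_{11}+t\,\xi_{22}.
\end{equation}
Both observables are averages with the same positive weight $x^2/D_t^2$. Denoting the normalized average by $\langle\cdot\rangle$,
\begin{equation}
\frac{\cA_{\rm flip}}{\delta_{\rm flip}}=-\frac{2m_\mu^2}{v\langle\xi_t\rangle}\,\langle1-x\rangle .
\label{eq:master}
\end{equation}
As a check, take equal masses, small $\mu$ and no quartic couplings. Then $\langle1-x\rangle=1/4$ and $\langle\xi_t\rangle=-\mu^2v/4M^2$, which reproduces the ratio given by Eqs.~(2.3), (3.1) and (A.2) of Ref.~\cite{CH} for $m_h\to0$.

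To bound $\langle1-x\rangle$, we integrate the identity
\begin{equation}
\frac{d}{dx}\,\frac{x^3(1-x)}{D_t^2}=\frac{x^2}{D_t^2}\Bigl[2(1-x)\Bigl(1+\frac{M^2}{D_t}\Bigr)-1\Bigr].
\end{equation}
The boundary terms vanish, so $\langle(1-x)(1+M^2/D_t)\rangle=1/2$. Since $D_t\ge\min(m_1^2,M^2)$,
\begin{equation}
|\delta_{\rm flip}|\le\frac{v\,\xi_{\max}}{m_\mu^2}\Bigl[1+\max\Bigl(1,\frac{M^2}{m_1^2}\Bigr)\Bigr]|\cA_{\rm flip}|,\qquad\xi_{\max}:=\max_\alpha|\xi_{\alpha\alpha}| .
\label{eq:bound}
\end{equation}
Equality is approached for degenerate masses and $\xi_{11}=\xi_{22}$. For real couplings and $M\le m_1$, Eq.~\eqref{eq:amu} then gives $|\delta_{\rm flip}|<0.018\,\xi_{\max}/v$, unless $\cA_{\rm flip}$ is cancelled by another contribution. Reaching $R_{\mu\mu}=1.45$ in this way would need $\xi_{\max}>11v$.

For $M\gg m_2$, instead, the weight concentrates at $x=1$ with $t$-dependence $1/m_t^2$, and $\langle1-x\rangle$ falls like $(m^2/M^2)\ln(M^2/m^2)$, where $m$ is the scalar mass scale. The photon term of Eq.~\eqref{eq:A2} has the same $t$-dependence, because $I_\gamma(m,m)=\text{const}-\ln m^2$. Including it amounts to the replacement
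\begin{equation}
\langle1-x\rangle\ \longrightarrow\ \langle1-x\rangle+\frac{\alpha}{2\pi}
\label{eq:floor}
\end{equation}
in Eq.~\eqref{eq:master}. At fixed $\delta$ and $\langle\xi_t\rangle$, a heavy fermion can thus lower the dipole by about two orders of magnitude relative to the degenerate case, before the two-loop term takes over.

\subsection{Key parameters}
\label{sec:family}

A large $\langle\xi_t\rangle$ must be obtained without disturbing $h\to\gamma\gamma$, the vacuum or the $T$ parameter. One choice achieves all three. For a given $m_1$, set
\begin{equation}
m_\eta^2=m_\phi^2=\frac{17}5m_1^2,\quad
\lambda_3=\lambda_{H\phi}=\frac{16m_1^2}{5v^2},\quad
\lambda_4=-\frac{2m_1^2}{v^2},\quad
\mu=\frac{4\sqrt2\,m_1^2}{v},\quad\lambda_5=10^{-2}.
\label{eq:family}
\end{equation}
The couplings $\lambda_2$, $\lambda_\phi$ and $\lambda_{\eta\phi}$ may take any positive perturbative values. We choose $0.9\,m_1\le M_3<m_1$, which makes $N_3$ the lightest odd particle. With $u:=\varphi/v$, the eigenvalues of Eq.~\eqref{eq:masses} are
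\begin{equation}
m^2_{1,2}(\varphi)=m_1^2\Bigl[\frac9{10}+\frac85\Bigl(u\mp\frac54\Bigr)^2\Bigr],\qquad
m^2_{R,I}(\varphi)=\frac{m_1^2}5\bigl(17+3u^2\bigr)\pm\frac12\lambda_5\varphi^2 .
\label{eq:eigen}
\end{equation}
Thus $m_1:m_0:m_2=1:2:3$. The mixing is maximal for all $\varphi$, with $R_{11}=R_{12}=R_{22}=-R_{21}=1/\sqrt2$, and
\begin{equation}
v\,\xi_{11}=-\tfrac45m_1^2,\qquad v\,\xi_{22}=\tfrac45m_2^2,\qquad\xi_{12}=0 .
\label{eq:xifamily}
\end{equation}
We use the two benchmarks of Table~\ref{tab:bench}. In both, all new states are too heavy to appear in $W$, $Z$ or $h$ decays. The other constraints are checked in turn.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lcc}
\toprule
&A&B\\\midrule
$m_1,\ m_0,\ m_2$ [GeV]&$200,\ 400,\ 600$&$250,\ 500,\ 750$\\
$M$ [TeV]&$20$&$30$\\
$\mu$ [GeV]&$919$&$1436$\\
$\lambda_3=\lambda_{H\phi}$&$2.11$&$3.30$\\
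$\lambda_4$&$-1.32$&$-2.06$\\\midrule
$R_{\gamma\gamma}$&$1.002$&$1.001$\\
$T$&$0.03$&$0.04$\\\midrule
$w$&$0.5019$&$0.5029$\\
$\epsilon_h$&$<0.0139$&$<0.0087$\\
$\delta_{\rm flip}/(y_0\kappa_0)$&$[0.233,\,0.241]$&$[0.246,\,0.252]$\\
$-10^{10}\,\cA_{\rm flip}/(y_0\kappa_0)$&$1.41$&$0.70$\\
$-10^{10}\,\cA_2/(y_0\kappa_0)$&$[0.91,\,1.23]$&$[0.60,\,0.82]$\\
$-10^{10}\,(\cA_{\rm flip}+\cA_2)/\delta_{\rm flip}$&$[9.6,\,11.4]$&$[5.1,\,6.2]$\\
\bottomrule
\end{tabular}
\caption{Two members of the family \eqref{eq:family}. The intervals follow from the inequalities \eqref{eq:eps} and \eqref{eq:Cbounds}. They bound the loop integrals and are not estimates of higher orders.}
\label{tab:bench}
\end{table}

\textit{Vacuum.} Any value of $H$ can be rotated to $(0,\varphi/\sqrt2)^T$. The potential is then the sum of $\lambda_1(\varphi^2-v^2)^2/8$, a quadratic form in the odd fields, and the non-negative last line of Eq.~\eqref{eq:V}. By Eq.~\eqref{eq:eigen}, the quadratic form is positive definite for every $\varphi$. Hence $V\ge0$, with equality only at the electroweak vacuum.

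\textit{Diphoton rate.} By Eq.~\eqref{eq:xifamily}, the sum in Eq.~\eqref{eq:Rgg} equals $\frac25[A_0(z_2)-A_0(z_1)]$. The leading terms cancel, as they do at the known blind spot for top squarks~\cite{EGST}. The remainder is $-0.0067$ in A and $-0.0041$ in B.

\textit{Oblique parameters.} Define $F(a,b):=\frac{a+b}2-\frac{ab}{a-b}\ln\frac ab$. Neglecting $\lambda_5$, and $m_Z^2/m_1^2$ in $S$, the one-loop expressions for doublets and singlets~\cite{Grimus} reduce at maximal mixing to
\begin{subequations}
\begin{align}
\alpha T&=\frac{F(m_1^2,m_0^2)+F(m_2^2,m_0^2)-\frac12F(m_1^2,m_2^2)}{16\pi^2v^2}=\frac{0.0488\,m_1^2}{16\pi^2v^2},\\
S&=\frac1{3\pi}\Bigl[\frac14\ln4-\frac3{16}\ln9+\frac34\int dx\,x(1-x)\ln(1+8x)\Bigr]\simeq0.01 .
\end{align}
\end{subequations}

\textit{Flavor.} To first order in $\lambda_5$, Eq.~\eqref{eq:mnu} reads $\Lambda_k=\lambda_5v^2\cF'(m_0^2/M_k^2)/(32\pi^2M_k)$. Both benchmarks have $\Lambda_1>4\times10^{-4}$~GeV and $\Lambda_3>10^{-3}$~GeV. For $|y_0|\ge1$, Eqs.~\eqref{eq:mnutexture} and \eqref{eq:nuvalues} then give
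\begin{equation}
|b_i|<2\times10^{-7},\qquad|c_i|<3\times10^{-4}.
\end{equation}
The one-loop branching ratio \eqref{eq:meg} is below $10^{-38}$. By the symmetry argument of Section~\ref{sec:lfv}, every LFV amplitude involving the muon carries a factor below $10^{-13}$, and every $\tau\to e$ amplitude a factor below $10^{-7}$.

\subsection{Range of \texorpdfstring{$R_{\mu\mu}$}{Rmumu}}
\label{sec:range}

We now keep the full dependence on $m_h$ and $M$ at one loop. Let $r_\alpha:=m_\alpha^2/M^2$, and drop the index $k$. We have $\int dx\ln D_\alpha=\ln M^2-1+\cF(r_\alpha)$. The substitution $x_1=xt$, $x_2=x(1-t)$ gives
\begin{equation}
\int\frac{d^2x}{D_{\alpha\alpha}}=\frac{\cF'(r_\alpha)}{M^2}+\int dx\,dt\,\frac{x^3\,t(1-t)\,m_h^2}{D_\alpha\,[D_\alpha-x^2t(1-t)m_h^2]} .
\end{equation}
Here $x^2t(1-t)m_h^2\le z_\alpha D_\alpha$ and $\int dx/D_\alpha^2=1/(m_\alpha^2M^2)$. The last term is therefore positive and smaller than $m_h^2/[6(1-z_\alpha)m_\alpha^2M^2]$. Inserting Eq.~\eqref{eq:xifamily} into Eq.~\eqref{eq:dflip}, we obtain
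\begin{equation}
\delta_{\rm flip}=\frac{y_0\kappa_0\,(m_2^2-m_1^2)}{32\pi^2m_\mu M}\,(w-\epsilon_h),
\label{eq:dfinal}
\end{equation}
where
\begin{equation}
w:=\frac{\cF(r_2)-\cF(r_1)-\frac45\bigl[r_1\cF'(r_1)+r_2\cF'(r_2)\bigr]}{r_2-r_1},\qquad
0<\epsilon_h<\frac{m_h^2}{60m_1^2}\sum_\alpha\frac1{1-z_\alpha}.
\label{eq:eps}
\end{equation}
For $M\to\infty$, $w\to1-\frac9{20}\ln3=0.5056$. The cancellation in $h\to\gamma\gamma$ does not carry over to $h\to\mu^+\mu^-$, because $R_{2\alpha}R_{1\alpha}$ has opposite signs for the two scalars.

The dipoles \eqref{eq:Aflip} and \eqref{eq:A2} become
\begin{subequations}
\begin{align}
\cA_{\rm flip}&=-\frac{m_\mu y_0\kappa_0}{16\pi^2M}\bigl[G(r_1)-G(r_2)\bigr],&
G(r)&:=\frac{1-r^2+2r\ln r}{2(1-r)^3},\\
\cA_2&=-\frac{m_\mu y_0\kappa_0}{128\pi^4M}\,\mathcal C,&
\mathcal C&:=e^2\ln9+\frac{g^2}4J_W+\frac{g^2}{c_W^2}\Bigl(s_W^2-\frac14\Bigr)^2J_Z,
\end{align}
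\end{subequations}
with $J_W:=I_W(m_1,m_0)-I_W(m_2,m_0)$ and $J_Z:=I_Z(m_1,m_1)-I_Z(m_2,m_2)$. Both differences have positive integrands, which increase when $m_V$ is set to zero. The $Q^2$ integral is then elementary, and
\begin{equation}
0<J_Z<\ln9,\qquad0<J_W<\int dx\,x\ln\frac{4+5x}{4-3x}<0.674,\qquad0.215<\mathcal C<0.289 .
\label{eq:Cbounds}
\end{equation}
These formulas give the lower part of Table~\ref{tab:bench}. The chirality-conserving terms satisfy
\begin{equation}
|\delta_{\rm cons}|\le\frac{|y_0|^2+|\kappa_0|^2}{80\pi^2}\sum_\alpha m_\alpha^2\int\frac{d^2x}{D_{\alpha\alpha}},\qquad
|\cA_{\rm cons}|\le\frac{m_\mu^2\,(|y_0|^2+|\kappa_0|^2)}{48\pi^2M^2}.
\end{equation}
For all couplings used below they are smaller than $2\times10^{-4}$ and $10^{-12}$, and can be dropped.

The product $y_0\kappa_0$ is a free complex number, and none of the checks of Section~\ref{sec:family} depends on it. Given a target $\delta$, we fix $y_0\kappa_0$ from Eq.~\eqref{eq:dfinal}, choose $|y_0|=\max(1,\sqrt{|y_0\kappa_0|})$, and solve Eq.~\eqref{eq:mnutexture} for $b_i$ and $c_i$. Only perturbativity and the dipole moments remain to be checked. From Table~\ref{tab:bench}, $\cA/\delta$ is real and negative, and
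\begin{equation}
\begin{aligned}
\text{A:}&\quad|y_0\kappa_0|\le|\delta|/0.233,&\quad|\cA|&\le11.4\times10^{-10}\,|\delta|,\\
\text{B:}&\quad|y_0\kappa_0|\le|\delta|/0.246,&\quad|\cA|&\le6.2\times10^{-10}\,|\delta| .
\end{aligned}
\label{eq:final}
\end{equation}
Table~\ref{tab:range} lists the consequences. Every row satisfies Eq.~\eqref{eq:amu} and $|y_0|^2,|\kappa_0|^2<4\pi$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{clcc}
\toprule
Benchmark&Values of $1+\delta$&$|y_0|,\ |\kappa_0|$&$10^{10}\,\Delta a_\mu$\\\midrule
A&positive, $0.75\le R_{\mu\mu}\le2.19$&$<1.5$&$[-5.5,\ 1.6]$\\
A&non-negative, $0\le R_{\mu\mu}\le3$&$<2.1$&$[-8.4,\ 11.4]$\\
B&non-negative, $0\le R_{\mu\mu}\le5.5$&$<2.4$&$[-8.4,\ 6.2]$\\
B&any phase, $0\le R_{\mu\mu}\le2.19$&$<3.2$&$[-3.0,\ 15.4]$\\
\bottomrule
\end{tabular}
\caption{Every Higgs-muon coupling in the second column is realized, with Yukawa couplings and $\Delta a_\mu$ within the limits shown.}
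\label{tab:range}
\end{table}

Benchmarks A and B reach deviations four and nine times the largest one reported in Ref.~\cite{EMNV}. Among the constraints considered, the direct measurement is therefore the one that limits $R_{\mu\mu}$. The ATLAS central value corresponds in A to
\begin{equation}
R_{\mu\mu}=1.45:\qquad y_0=1,\quad\kappa_0\simeq0.87,\quad\Delta a_\mu\simeq-2\times10^{-10}.
\end{equation}
The last row of Table~\ref{tab:range} contains every complex coupling compatible with Eq.~\eqref{eq:window}, including the wrong-sign coupling $1+\delta=-1$ and the pseudoscalar couplings $1+\delta=\pm i$. Throughout that row $|\text{Im}\,\delta|\le1.48$, so $|d_\mu|<9\times10^{-23}\,e\,$cm.

For comparison, models with two vector-like leptons generate $\delta$ at tree level and have $|\cA/\delta|\ge m_\mu^2/(16\pi^2v^2)=11.7\times10^{-10}$ at leading order~\cite{DHMY,BPV}. Benchmark B achieves about half of this value, although its $\delta$ is purely radiative.

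\subsection{Analytical behavior at small mixing}
\label{sec:small}

Our one-loop expressions differ from those of Ref.~\cite{EMNV} in two respects. First, that work adds the vertex correction directly to the SM coupling, so the first term of Eq.~\eqref{eq:dflip} is absent. This term is needed to keep $m_\mu$ at its measured value. Without it, $\delta$ does not vanish when $\mu$ and all new masses are scaled up together.

The second difference concerns the sign of the deviation. For $\mu=0$ we have $\delta_{\rm flip}=0$, and Eq.~\eqref{eq:dcons} is manifestly positive if $\lambda_3,\lambda_{H\phi}>0$. Reference~\cite{EMNV} finds a suppression in this case. To locate the difference, keep a single coupling $\kappa$ and give the fermion and $\phi$ a common mass $m$. Then $D=m^2-x_1x_2m_h^2$ and $x_1m_h^2/D=-\partial\ln D/\partial x_2$, so that
\begin{equation}
R_{\mu\mu}-1\simeq\frac{\lambda_{H\phi}|\kappa|^2v^2}{8\pi^2m_h^2}\,(2+\mathcal B),\qquad
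\mathcal B:=-2\sqrt{1/z-1}\,\arcsin\sqrt z,\qquad z=\frac{m_h^2}{4m^2}.
\end{equation}
The small-angle approximation of Ref.~\cite{EMNV} is the term $\mathcal B$ alone, which tends to $-2$ for heavy particles. The complete combination is $2+\mathcal B\simeq m_h^2/6m^2$, which is positive and decouples. We have not repeated the scan of that work, and our results do not rely on it.

\subsection{Accuracy and limitations}
\label{sec:limits}

Our results hold at one loop for $\delta$, and at one loop plus the leading two-loop term in $1/M$ for $\cA$. We have not computed relative corrections of order $\lambda_i/16\pi^2$ or $|y_0|^2/16\pi^2$. Some come with a factor $\ln(M^2/m^2)$ and could reach tens of percent. They would move the outer edges of the last three rows of Table~\ref{tab:range}, which lie close to the limits of Eq.~\eqref{eq:amu}. The first row tolerates an increase of $\cA/\delta$ by $60\%$. QED running down to $m_\mu$ lowers the dipole by about $7\%$~\cite{DG}, so omitting it is conservative.

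Non-universal corrections to the $Z$ and $W$ couplings of the muon conserve chirality and start at order $1/M^2$. By power counting they are of size $|y_0|^2m_2^2/(16\pi^2M^2)<5\times10^{-5}$, a tenth of the present uncertainty~\cite{CH}.

The solutions lie outside the region scanned in Ref.~\cite{EMNV}, which had $M_k\le1.5$~TeV, real Casas--Ibarra angles and no Majorana phases. They need no cancellation in $g-2$, since $\cA_{\rm flip}$ and $\cA_2$ have the same sign. They do involve cancellations in mass parameters. Equation~\eqref{eq:sigma} gives $\sigma\simeq-14\,\delta\,m_\mu$, or about $-3m_\mu$ at $R_{\mu\mu}=1.45$, which the tree-level mass must offset. The heavy fermions also shift $m_\eta^2$ by roughly $|y_0|^2M^2/8\pi^2$, about $40|y_0|^2m_\eta^2$ in benchmark A. A similar shift affects $m_\phi^2$, and both feed into the Higgs mass at the next order.

As in Ref.~\cite{EMNV}, we have not imposed the dark matter abundance or recast direct LHC searches for the odd scalars. Both depend on $M_3$, which does not enter $\delta$ or $\cA$.

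\section{Conclusions}
\label{sec:conclusions}

We have shown that the Complex ScotoSinglet Model, with one charged singlet and three singlet fermions, can change $h\to\mu^+\mu^-$ by a factor of order one in either direction. At the orders computed, explicit solutions cover $0\le R_{\mu\mu}\le3$ with Yukawa couplings below $2.1$. A second set covers $0\le R_{\mu\mu}\le5.5$ and, with couplings below $3.2$, every complex Higgs-muon coupling allowed by ATLAS. This extends the range $|R_{\mu\mu}-1|\lesssim0.5$ of Ref.~\cite{EMNV}, while adding the muon dipole moments, the oblique parameters and absolute vacuum stability to the constraints.

Each of the main constraints is met for its own reason. A heavy fermion pair suppresses the dipole by angular momentum conservation, down to the two-loop term of Eq.~\eqref{eq:A2}. An approximate lepton number removes LFV and keeps neutrinos light. Large scalar mixing cancels the effect in $h\to\gamma\gamma$ but not in $h\to\mu^+\mu^-$.

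If an enhanced rate is confirmed, these solutions can be tested further. They contain electroweak scalars of a few hundred GeV and obey the neutrino sum rule \eqref{eq:minor}. For $R_{\mu\mu}=1.45$ and a coupling of SM sign, they give a negative $\Delta a_\mu$ of about $(1\text{--}2)\times10^{-10}$ in size, which a more precise SM prediction would begin to probe.

\begin{appendices}

\section{One-loop amplitude for \texorpdfstring{$h\to\mu^+\mu^-$}{h to mu mu}}
\label{app:one}

In terms of four-component Majorana fields, Eq.~\eqref{eq:yukawa} contains $\mathcal L\supset-\bar\mu\,\Gamma_{k\alpha}N_kS_\alpha^--\bar N_k\bar\Gamma_{k\alpha}\,\mu\,S_\alpha^+$, where
\begin{equation}
\Gamma_{k\alpha}=-y_{\mu k}R_{2\alpha}P_R+\kappa^*_{k\mu}R_{1\alpha}P_L,\qquad
\bar\Gamma_{k\alpha}=-y^*_{\mu k}R_{2\alpha}P_L+\kappa_{k\mu}R_{1\alpha}P_R .
\end{equation}
Denote the self-energy by $-i\Sigma$ and the vertex correction by $-i\mathcal V$. For outgoing muon and antimuon momenta $p_1$ and $p_2$, Feynman parametrization gives
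\begin{subequations}
\begin{align}
\Sigma(p)&=\frac1{16\pi^2}\sum_{k,\alpha}\int dx\;\Gamma_{k\alpha}(x\slashed p+M_k)\bar\Gamma_{k\alpha}\,\ln\frac{D_{k\alpha}}{Q_0^2},\\
\mathcal V&=\frac1{16\pi^2}\sum_{k,\alpha,\beta}\xi_{\alpha\beta}\int d^2x\;
\frac{\Gamma_{k\alpha}(x_1\slashed p_1-x_2\slashed p_2+M_k)\bar\Gamma_{k\beta}}{D_{k\alpha\beta}},
\end{align}
\end{subequations}
where $Q_0$ is the $\overline{\rm MS}$ scale. The $\slashed p$ terms of $\Sigma$ multiply the kinetic terms by factors $Z_{L,R}$. The $M_k$ terms equal $\sigma P_R+\sigma^*P_L$, with
\begin{equation}
\sigma=-\sum_{k,\alpha}\frac{y_{\mu k}\kappa_{k\mu}M_k}{16\pi^2}\,R_{2\alpha}R_{1\alpha}\int dx\,\ln D_{k\alpha}.
\label{eq:sigma}
\end{equation}
This is finite and independent of $Q_0$, since $\sum_\alpha R_{2\alpha}R_{1\alpha}=0$.

The physical mass is $m_\mu=(m_{\rm tree}+\sigma)/\sqrt{Z_LZ_R}$. Let $\mathcal V_R$ be the coefficient of $P_R$ in $\mathcal V$ between on-shell spinors. The full coupling is $(m_{\rm tree}/v+\mathcal V_R)/\sqrt{Z_LZ_R}$. Eliminating $m_{\rm tree}$, we obtain at one loop
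\begin{equation}
\delta=\frac{v\,\mathcal V_R-\sigma}{m_\mu}.
\end{equation}
The terms proportional to $M_k$ give Eq.~\eqref{eq:dflip}. In the others, the Dirac equation turns the coefficient of $P_R$ in the numerator into $m_\mu(x_2|y_{\mu k}|^2R_{2\alpha}R_{2\beta}+x_1|\kappa_{k\mu}|^2R_{1\alpha}R_{1\beta})$. Symmetry under $(\alpha,x_1)\leftrightarrow(\beta,x_2)$ allows each $x_i$ to be replaced by $(x_1+x_2)/2$, which gives Eq.~\eqref{eq:dcons}.

\section{Two-loop dipole at order \texorpdfstring{$1/M$}{1/M}}
\label{app:two}

We insert Eq.~\eqref{eq:L5} once, at the origin, and work to first order in a constant field $F_{\rho\nu}$. In the gauge $A_\rho=-\frac12F_{\rho\nu}z^\nu$, a field of charge $q=-e$ has $D_\rho=\partial_\rho-\frac{iq}2F_{\rho\nu}z^\nu$. To this order, a scalar propagator from the origin to $z$ equals the free one, $G_a(z)$~\cite{Schwinger}. For the virtual gauge bosons we use the Landau gauge, imposed on the $W$ in the covariant form $D^\rho W_\rho=0$. There is then no vertex with a $W$, a Goldstone boson and the external photon.

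Diagrams in which no boson is attached to the lepton line away from the origin vanish, as shown in Section~\ref{sec:dipole}. Insertions of $\sigma$, and of the associated zero-momentum Goldstone vertex, replace $m_{\rm tree}$ by $m_\mu$ in the SM one-loop result. Other diagrams with a Higgs or Goldstone boson ending on the lepton line cost further powers of the muon mass. What remains is the exchange of one gauge boson $V$ between the lepton line and the scalar loop.

\textit{Inner loop.} The boson couples as $-g_SV^\rho j_\rho$ to a current $j_\rho=i[S_b^*D_\rho S_a-(D_\rho S_b)^*S_a]$. Define a function $P(z^2)$ by $\partial_\rho P=G_b\partial_\rho G_a-G_a\partial_\rho G_b$. For $V=\gamma,Z$ both scalars have charge $q$, and contracting the current with the operator at the origin gives
\begin{equation}
\langle j_\rho(z)\rangle=i\partial_\rho P+qF_{\rho\nu}z^\nu K,\qquad K=G_aG_b .
\end{equation}
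For $V=W$ the scalar $b$ is neutral and the current has charge $q$, so that
\begin{equation}
\langle j_\rho(z)\rangle=i\partial_\rho P+\frac q2F_{\rho\nu}z^\nu G_aG_b=iD_\rho P+qF_{\rho\nu}z^\nu K,\qquad K=\frac12(G_aG_b-P).
\end{equation}
In both cases the gradient term drops out by the gauge condition. For the $W$, this also accounts for the diagrams in which the external photon is emitted outside the scalar loop. The other term is already linear in $F_{\rho\nu}$, so the rest of the diagram can be evaluated without the external field.

For the $W$ we have $\partial_\rho K=G_a\partial_\rho G_b$. The derivative selects the momentum of line $b$, which after the usual shift is the fraction $x$ of the total momentum $k$, with $x$ the Feynman parameter of line $a$. This is the origin of $\omega_W=x$. Up to a constant, the Fourier transform of $K$ is then in all cases
\begin{equation}
\tilde K=\frac{i}{16\pi^2}\int dx\,\omega_V\ln\Delta,\qquad\Delta:=xm_a^2+(1-x)m_b^2-x(1-x)k^2 .
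\end{equation}
With $z^\nu\to-i\partial/\partial k_\nu$, the gauge field produced by the scalar loop is
\begin{equation}
\tilde V_\rho(k)=\frac{g_S\,q}{8\pi^2}\,\frac{F_{\rho\nu}k^\nu}{k^2-m_V^2}\int dx\,\frac{\omega_V\,x(1-x)}{\Delta}.
\end{equation}

\textit{Outer loop.} Let $V$ couple to the left- and right-handed leptons with strengths $g_L$ and $g_R$, in the same sign convention. Lepton masses and external momenta can now be neglected. Attaching $V$ to the two legs inserts the matrix
\begin{equation}
\int\frac{d^4k}{(2\pi)^4}\,\frac{g_R\,\slashed k\gamma^\rho-g_L\,\gamma^\rho\slashed k}{k^2}\,\tilde V_\rho
=\frac{q\,g_S(g_L+g_R)}{512\pi^4}\,I_V(m_a,m_b)\,\sigma^{\rho\nu}F_{\rho\nu}
\end{equation}
between $\overline{\mu_L}$ and $\mu_R$. Here we used $k^\nu\slashed k\to k^2\gamma^\nu/4$, the identity $F_{\rho\nu}\gamma^\rho\gamma^\nu=-i\sigma^{\rho\nu}F_{\rho\nu}$, and a Wick rotation. By Eq.~\eqref{eq:Adef}, a contact term with coefficient $C$ contributes
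\begin{equation}
\cA=-\frac{m_\mu\,C\,g_S(g_L+g_R)}{128\pi^4}\,I_V(m_a,m_b).
\end{equation}
The lower component of $\tilde\eta$ is $-\eta^-$. The product $C\,g_S(g_L+g_R)$ is therefore $-y_0\kappa_0/M$ times
\begin{equation}
2e^2R_{2\alpha}R_{1\alpha}\ \ (\gamma),\qquad
\frac{g^2}{c_W^2}\Bigl(2s_W^2-\frac12\Bigr)R_{2\alpha}T_{\alpha\beta}R_{1\beta}\ \ (Z),\qquad
\frac{g^2}2R_{2\alpha}R_{1\alpha}\ \ (W).
\end{equation}
Summing over the scalars gives Eq.~\eqref{eq:A2}. The weights $x(1-x)$ and $x^2(1-x)$ are the same as those of the scalar-loop Barr--Zee diagrams in two-Higgs-doublet models~\cite{Abe,Ilisie}. This is expected, since the exchange of a very heavy doublet would generate the same operator \eqref{eq:L5}.

\end{appendices}

\end{document}
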